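\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Uniqueness and linear stability of the star pentagon and of its family in the Newtonian $4$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouyang and Xie obtained the star pentagon choreography of four equal masses by minimizing the action under structural prescribed boundary conditions (SPBC) with rotation angle $\theta=2\pi/5$. They checked its linear stability numerically and conjectured stability on an interval of angles. We prove that for every $\theta\in[2\pi/5,3\pi/5]$, $\theta\ne\pi/2$, the minimizer is unique up to symmetry, collision-free, non-circular and linearly stable, both in the plane and in space. This covers the star pentagon, every other orbit that they listed as stable, and infinitely many simple choreographies. It proves their conjecture except on an interval of length less than $\pi/50$. No orbit is integrated numerically.
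\end{abstract}
{\bf AMS classification number:} 70F10, 70H12, 70H14, 37N05.

\section{Introduction}

A \emph{simple choreography} is a periodic solution of the $n$-body problem in which all bodies move on one closed curve. Many have been found since the figure eight of Moore and of Chenciner and Montgomery \cite{CM}. Their stability is harder to prove than their existence, because minimization does not say where the orbit lies. The stability of the eight was established with the help of a computer \cite{KS,R}, as was that of five spatial three-body choreographies \cite{CCLY}. Hu and Sun \cite{HS} showed how to deduce stability from Morse indices in symmetry classes. Meng \cite{M} applied their method to finitely many double-double orbits of the parallelogram four-body problem, with indices computed numerically.

Ouyang and Xie \cite{OX} considered four unit masses in $\mathbb C$. They minimized
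\[
\mathcal A(q)=\int_0^T\Big(\frac12\sum_i|\dot q_i|^2+\sum_{i<j}\frac1{|q_i-q_j|}\Big)dt
\]
over all $H^1$ paths that satisfy, for some real $\alpha_1,\dots,\alpha_6$, the SPBC
\begin{equation}\label{spbc}
\begin{aligned}
q(0)&=(\alpha_1+i\alpha_2,\ -i\alpha_3,\ -\alpha_1+i\alpha_2,\ i\alpha_3-2i\alpha_2),\\
q(T)&=e^{-i\theta}(-\alpha_5+i\alpha_4,\ \alpha_5+i\alpha_4,\ -\alpha_6-i\alpha_4,\ \alpha_6-i\alpha_4).
\end{aligned}
\end{equation}
They obtained non-circular solutions for $\theta\in(\theta_0,\theta_1)\setminus\{\pi/2\}$, where $0.38\pi<\theta_0<0.39\pi$ and $0.55\pi<\theta_1<0.56\pi$. Runge--Kutta integration indicated linear stability at finitely many angles. They conjectured that all the periodic solutions in this range are linearly stable, and that there are infinitely many stable choreographies. The stability results of the sequel \cite{OX2} are numerical as well.

The solutions in question repeat after time $2T$, up to a rotation and a relabelling. Fix the center of mass, linearize the flow in $\mathbb R^3$ over this time, and undo the rotation and the relabelling. The result is a planar symplectic block of size $12$ and a vertical block of size $6$. We call the solution \emph{linearly stable} if, apart from its four trivial multipliers $+1$, the planar block is diagonalizable with spectrum on the unit circle. For periodic solutions this gives linear stability as defined in \cite{OX}. We say \emph{linearly stable in space} if the vertical block is also diagonalizable with spectrum on the unit circle. No symmetry is imposed on the perturbations.

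\begin{theorem}\label{main}
Let $T>0$ and $\theta\in[2\pi/5,3\pi/5]$, $\theta\neq\pi/2$. Then $\mathcal A$ has a global minimizer $q$ under \eqref{spbc} with the following properties.
\begin{enumerate}
\item (Uniqueness) The only minimizers are $\pm(q_1,q_2,q_3,q_4)$ and $\pm(q_3,q_4,q_1,q_2)$.
\item (Extension) $q$ extends to a collision-free, non-circular solution of Newton's equations with $q_j(t+2T)=e^{-2i\theta}q_{j+1}(t)$, indices mod $4$.
\item (Stability) This solution is linearly stable, in the plane and in space.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
If moreover $\theta=P\pi/Q$ with $Q$ odd, then $q$ is a simple choreography of period $8QT$ that is linearly stable in space. This holds for the star pentagon $\theta=2\pi/5$, and for $\theta=P\pi/(2P+1)$ with any $P\ge2$. In particular there are infinitely many linearly stable simple choreographies of four equal masses.
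\end{theorem}

\begin{remark}
Theorem \ref{main2} proves the second half of the conjecture of \cite{OX}. Theorem \ref{main} proves the first half for $\theta\ge2\pi/5$, and continues beyond $\theta_1$. We do not settle the remaining angles $\theta_0<\theta<2\pi/5$, where our estimates are too coarse.
\end{remark}

The solutions consist of two binaries revolving around each other. Very tight binaries can be treated by perturbation, as in the existence theory of \cite{FG}. In the star pentagon, however, the size of each binary is more than half of the distance between the binaries, so all constants must be explicit. The stability proof uses the index method of Bott \cite{B} and Hu--Sun \cite{HS}, and the work lies in proving the index estimates. The uniqueness proof applies Jensen's inequality to squared distances, as Barutello and Terracini \cite{BT} did for circular minimizers, but with weights taken from the non-circular solution. For uniqueness of the figure-eight minimizer see \cite{E}.

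Section \ref{s2} restates the main theorem as Theorems \ref{ex} to \ref{ind}. Existence and uniqueness are proved in Section \ref{s3}, and stability in Section \ref{s4}. Section \ref{s5} treats rational angles. Appendix A contains the estimates of Fourier coefficients.

\section{Settings and restatement of Theorem \ref{main}}\label{s2}

The reflection $q\mapsto-\bar q$ replaces $\theta$ by $\pi-\theta$, so we may assume $\omega:=2-4\theta/\pi\in(0,2/5]$. A minimizer has its center of mass at $0$. Put $\psi=\frac\pi4(1-t/T)$ and
\[
(q_1-q_2+q_3-q_4,\ q_1-q_2-q_3+q_4,\ q_1+q_2-q_3-q_4)=2e^{-i(\theta+\omega\psi)}(X_1,X_2,X_3).
\]
The mutual distances are $|X_i\pm X_j|$, $i<j$. Conditions \eqref{spbc} say that $X_1,X_2,iX_3$ are real at $\psi=0$, and that $X_1$ is real and $X_3=-\bar X_2$ at $\psi=\pi/4$. By reflection, such paths correspond bijectively to $H^1$ functions
\[
c=\sum_{k\in\Lambda}c_ke_k,\qquad c_k\in\mathbb R,\quad e_k=e^{ik\psi},\quad \Lambda=\{k\not\equiv2\bmod4\}.
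\]
Here $X_1$ is the sum over even $k$, $X_2$ is the sum over odd $k$, and $X_3(\psi)=X_2(\psi+\pi/2)$.

We write $\av\cdot$ for the mean over $[0,2\pi]$, $h_k$ for the Fourier coefficients of $h$, and $\|h\|_1=\sum|h_k|$. For odd $k$ let $\nu_k=1$ and $\chi_k=\sqrt2\cos(k\pi/4)=\pm1$. For even $k$ let $\nu_k=\frac12$ and $\chi_k=0$. Put $c^\chi=\sum\chi_kc_ke_k$. Then $\sqrt2\,\mathcal A/T$ equals
\[
J(c)=\mathcal K(c)+2\av{|c^\chi|^{-1}}+4\sqrt2\av{|c|^{-1}},\qquad \mathcal K(c)=\sum\nu_kf_k^2c_k^2,\qquad f_k=\Omega(k-\omega),
\]
with $\Omega=2^{1/4}\pi/(4T)$. By Newtonian scaling we may choose $\Omega$ freely. We set $m=\Omega\omega$ and $n=\Omega-m$, so that $f_k=kn+(k-1)m$.

For a parameter $u\in(0,1]$ put
\[
x^2=.164u,\quad \tau=u^{3/4},\quad \ep=\sqrt2x^3=.0939249\ldots\tau^2,\quad \varphi_k=|1.585k-.64|,\quad w_k=\nu_k\varphi_k^2 .
\]
Let $\mathfrak B_u$ be the set of $a=\sum_\Lambda a_ke_k$ with $a_0=-1/x$ and $a_1=1$ such that, with $(\beta,\gamma,\delta)=-(a_{-1},a_3,a_{-3})$,
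\begin{gather*}
.05\tau^2\le\beta\le.058\tau,\qquad 0\le\gamma\le.007\tau,\qquad|\delta|\le.003\tau,\\
|a_{-4}|\le.0017\tau,\qquad|a_4|\le.0007\tau,\qquad \textstyle\sum_{|k|\ge5}w_k|a_k|\le.084\tau .
\end{gather*}
A tilde removes the modes $0$ and $1$. Thus $\|\tilde a\|_1\le.072\tau$. Each such $a$ is collision-free, and $|a|$ is not constant.

\begin{theorem}[Existence]\label{ex}
For each $\omega\in(0,2/5]$ there are $u$, $\Omega$ and a critical point $a\in\mathfrak B_u$ of $J$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{un}
This $a$ is the only global minimizer of $J$ with $c_0\le0\le c_1$.
\end{theorem}

$J$ is unchanged when all odd modes, or all even modes, change sign. The gradient of the full action has the symmetries of $X$, so $a$ gives a solution of Newton's equations for all time. The relation $X(\psi+\pi/2)=(X_1,X_3,-X_2)(\psi)$ is equivalent to the formula in Theorem \ref{main}(2). Hence parts 1 and 2 of Theorem \ref{main} follow from these two theorems.

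For the second variation put $y=-xa$, $z=a^\chi$, and
\[
Y=\frac y{|y|^3},\quad B=\frac1{|y|^3},\quad C=\frac{y^2}{|y|^5},\qquad Z=\frac z{|z|^3},\quad b=\frac1{|z|^3},\quad g=\frac{z^2}{|z|^5}.
\]
Consider the complexified variations that obey the above relation for $X$ up to a factor $e^{i\pi\kappa/(2\Omega)}$. Write the variations of $c$ and $\bar c$ as $e^{i\kappa\psi/\Omega}\sum P_ke_k$ and $e^{i\kappa\psi/\Omega}\sum P'_ke_{-k}$. The quadratic term of $1/|y+h|$ is $\frac14B|h|^2+\frac34\operatorname{Re}(\bar Ch^2)$. So the planar second variation is the Hermitian extension of the real form
\begin{gather*}
H_\kappa=\sum\nu_k\big[(f_k+\kappa)^2P_k^2+(f_k-\kappa)^2P_k'^2\big]+M(P,P)+M(P',P')+2N(P,P'),\\
M_{kl}=\tfrac12\chi_k\chi_lb_{k-l}+\ep B_{k-l},\qquad N_{kl}=\tfrac32\chi_k\chi_lg_{k+l}+3\ep C_{k+l}.
\end{gather*}
We call the terms with $b,g$ \emph{inner}, and those with $B,C$ \emph{outer}. The vertical second variation is
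\[
V_\kappa(h)=\sum\nu_k(k\Omega+\kappa)^2h_k^2-\av{b|h^\chi|^2}-2\ep\av{B|h|^2}.
\]

\begin{theorem}[Indices]\label{ind}
At the critical point $a$ the following hold.
\begin{enumerate}
\item[(a)] $H_\kappa$ has Morse index at least $2$ for small $\kappa>0$.
\item[(b)] $H_\Omega$ is positive definite.
\item[(c)] $H_\kappa$ has index at least $1$ for $\kappa=2\Omega-3n/5$.
\item[(d)] $H_{2\Omega}$ is positive definite.
\item[(e)] $V_{2\Omega}$ is positive definite, $V_0$ is positive definite on a hyperplane, and $V_\kappa$ has index at least $2$ for some $\kappa\in(0,2\Omega)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{ex} and \ref{un}}\label{s3}

The next lemma is proved in Appendix A. The notation $\pm r$ means an error of modulus at most $r$. Outer coefficients that are not listed are always bounded by \eqref{gen} and Table 1.

\begin{lemma}\label{co}
Let $a\in\mathfrak B_u$. Then
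\begin{gather*}
1+.09u\le Y_0\le\min(1.108,\,1+.132u),\qquad \max(.186\sqrt u,\,.1938\tau)\le Y_1\le.222\sqrt u,\\
.599\sqrt u\le Y_{-1}\le.649\sqrt u,\qquad Y_3\ge-.003\sqrt u,\qquad\textstyle\sum_{|k|\ge5}|Y_k|\le.129\sqrt u,\\
B_0\le1.411,\quad .59\sqrt u\le B_1\le.78\sqrt u,\quad .295u\le B_2\le.392u,\quad B_3\le.194\sqrt u,\\
.696u\le C_{-2}\le\min(.782u,\,.77\sqrt u),\qquad 1.069\tau\le C_{-1}\le1.121\sqrt u,\\
C_0\ge1+.134u,\qquad -.06\le C_j\le1.182\ \text{ for all }j,\qquad |C_j|\le.32\ \text{ for }j\ge1 .
\end{gather*}
For $k\ne1$ write $Z_k=-\frac12z_k-\frac32z_{2-k}+R_k$. Then
\begin{gather*}
\|R\|_1\le.0161\tau^2,\qquad |R_{-1}|,|R_3|\le.0034\tau^2,\qquad -.0034\tau^2\le R_{-3}\le.0048\tau^2,\\
(Z_1,b_0,g_2)=(1,1,1)+(\tfrac34,\tfrac94,\tfrac54)(\beta^2+\gamma^2)-(\tfrac92,\tfrac{15}2,\tfrac{19}2)\beta\gamma\pm(.0005,.0012,.0012)\tau^2,\\
(b_{\pm2},g_0,g_4)=\tfrac12(3\beta-3\gamma,\ \beta-5\gamma,\ 5\beta-\gamma)\pm.0075\tau^2 .
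\end{gather*}
All other $|b_j|,|g_j|$ are at most $.042\tau$, and $\|b-1\|_1,\|g-e_2\|_1\le.242\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ex}]
The Euler--Lagrange equations are
\begin{equation}\label{EL}
\nu_kf_k^2a_k=\chi_kZ_k-\frac{2\ep}xY_k,\qquad k\in\Lambda,\qquad \frac{2\ep}x=.463862\ldots u .
\end{equation}
Given $a\in\mathfrak B_u$, define $m,n>0$ by the equations for $k=0,1$, namely $m^2=4\ep Y_0$ and $n^2=Z_1-2\ep Y_1/x$. By Lemma \ref{co},
\begin{equation}\label{mn}
(.6129+.0269u)\tau\le m\le.646\tau,\qquad 1-.104\tau^2\le n^2\le1-.083\tau^2 .
\end{equation}
Hence $1-.054\tau^2\le n\le1-.041\tau^2$, and
\begin{equation}\label{fr}
\Omega\ge1+.585\tau,\qquad|f_{-1}|\ge1+1.22\tau,\qquad|f_k|\ge|k|+(\varphi_k-|k|)\tau\quad(|k|\ge2).
\end{equation}
In particular $\nu_kf_k^2\ge w_k\tau$ for $|k|\ge2$, and $f_k^2-1\ge(\varphi_k^2-1)\tau$ for $|k|\ge3$.

Put $A_k=f_k^2+\frac12$. We define a new element $a'$, with the same modes $0$ and $1$, by
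\begin{align*}
A_{-1}\beta'-\tfrac32\gamma'&=s_{-1}:=2\ep Y_{-1}/x-R_{-1},\\
A_3\gamma'-\tfrac32\beta'&=s_3:=2\ep Y_3/x+R_3,\\
A_{-3}\delta'&=2\ep Y_{-3}/x+R_{-3}+\tfrac32a_5,
\end{align*}
and, for $|k|\ge4$, by \eqref{EL} with $a_k'$ on the left. The equation $a'=a$ is equivalent to \eqref{EL}. We check that $a'\in\mathfrak B_u$.

We have $.2744\le s_{-1}/\tau^2\le.3045$ and $-.005\le s_3/\tau^2\le.0221$. Also $A_{-1}\le5.568$, $9.5\le A_3\le17.89$ and $A_{-3}\le30.33$. This gives $\beta'\ge.05\tau^2$ and then $\gamma'\ge.0039\tau^2$. Cramer's rule and \eqref{fr} give
\[
\beta'\le\frac{\tau^2(2.927+2.038\tau+.379\tau^2)}{p(\tau)}\le.058\tau,\qquad
\gamma'\le\frac{\tau^2(.49+.054\tau+.033\tau^2)}{p(\tau)}\le.007\tau,
\]
where $p(\tau)=12+33.21\tau+32.32\tau^2+12.99\tau^3+1.85\tau^4$.

By \eqref{gen}, $|Y_{-3}|$, $|Y_{-4}|$, $|Y_4|$ are at most $.175\sqrt u$, $.0871\sqrt u$, $.0234\sqrt u$. These give the required bounds on $\delta'$, $a'_{-4}$, $a_4'$. Finally $|f_k|\ge(.583+.417\tau)\varphi_k$ for $|k|\ge5$, so
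\[
\sum_{|k|\ge5}w_k|a_k'|\le\frac{.0077\tau+(.0161+.0599)\tau^2}{(.583+.417\tau)^2}\le.084\tau .
\]

Let $\hat\omega(u,a)=m/(n+m)$. At $u=1$ we have $m^2/n^2\ge.3756\cdot1.09/.917>4/9$, so $\hat\omega>2/5\ge\omega$. At a sufficiently small $u=u_0$ we have $\hat\omega<\omega$. Let $u'$ be the point of $[u_0,1]$ nearest to $u+\omega-\hat\omega$.

Coordinatewise affine maps identify all the $\mathfrak B_u$ with one compact convex subset of $\ell^1$. Under this identification, Schauder's theorem gives a fixed point of $(u,a)\mapsto(u',a')$. There $u$ cannot be $u_0$ or $1$. Hence $\hat\omega=\omega$ and $a'=a$.
\end{proof}

From now on $a$ is this solution. Its equations, with \eqref{gen} and $Y^0_{-3}\ge.1608u^{13/8}$ (see Appendix A), also give
\begin{equation}\label{low}
\gamma\ge.0039\tau^2,\qquad\delta\ge.00245\tau^{7/2}-.00073 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{un}]
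No $f_k$ vanishes, so $J$ is coercive and has a minimizer. Let $c$ be any minimizer with $c_0\le0\le c_1$. By scaling, $J=3\mathcal K$ at both $c$ and $a$. Since $\mathcal K(\tilde a)\le.0184\tau^2$, Lemma \ref{co} gives
\[
\mathcal K(c)\le\mathcal K(a)=n^2+2\sqrt2xY_0+\mathcal K(\tilde a)\le2.201 .
\]
For $h$ without modes $0,1$ put $\|h\|_*^2=3.68h_{-1}^2+\sum_{|k|\ge3}(w_k-1.25)h_k^2$. By Cauchy--Schwarz, $\|h\|_1^2\le.65\|h\|_*^2$.

\emph{Step 1: rough location of $c$.} Let $I_o$ and $I_e$ be the sums of $c_k^2$ over odd and even $k$. Write $\mathcal K(c)=n^2I_o+\frac12m^2I_e+E$. Then $E\ge\tau^2\|\tilde c\|_*^2$ by \eqref{fr}. Jensen's inequality gives
\begin{equation}\label{jen}
2\mathcal K(c)=J(c)-\mathcal K(c)\ge2I_o^{-1/2}+4\sqrt2(I_o+I_e)^{-1/2}.
\end{equation}
With $\varrho=I_e/I_o$ it follows that
\[
2.201^3\ge(n^2+\tfrac12\varrho m^2)\big(1+2\sqrt2(1+\varrho)^{-1/2}\big)^2 .
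\]
The right side decreases on $[0,.55]$ and exceeds $10.69>2.201^3$ at $.55$. So $\varrho>.55$, and then \eqref{jen} gives $I_e\ge1.215$.

Minimizing separately over $I_o$ and $I_o+I_e$ gives $J(c)\ge E+3(n^2-\frac12m^2)^{1/3}+6(\frac12m^2)^{1/3}$. Therefore
\[
\tfrac13E\le n^2+\mathcal K(\tilde a)-(n^2-\tfrac12m^2)^{1/3}+2\sqrt2x(Y_0-Y_0^{1/3})\le.1565\tau^2 .
\]
Thus $\|\tilde c\|_*^2\le.47$, $\|\tilde c\|_1\le.553$ and $c_0^2\ge I_e-.0314$. Together these yield
\begin{equation}\label{cone}
c_1+\|\tilde c\|_1\le1.875|c_0| .
\end{equation}

\emph{Step 2: comparison with $a$.} Let $F=\av{|y|^{-1}}=\sum y_kY_k$. Lemma \ref{co} gives $F\ge.999$, and Taylor's formula gives $\av{|z|^{-1}}=1\pm.002$. Put
\[
U_1=2\av{|z|^{-1}},\quad U_2=4\sqrt2xF,\quad p_1^2=\av{b|c^\chi|^2}/\av{|z|^{-1}},\quad p_2^2=x^2\av{B|c|^2}/F .
\]
By Jensen's inequality with weights $|z|^{-1}$ and $|y|^{-1}$, the potential terms of $J(c)$ are at least $U_1/p_1$ and $U_2/p_2$. Hence, with $V=V_{-m}$,
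\begin{equation}\label{cal}
0\ge J(c)-J(a)\ge V(c)+\sum_{i=1,2}U_i\Big(\frac12+\frac1{p_i}\Big)(p_i-1)^2 .
\end{equation}

Write $c=ra+\xi$ and $\xi=\Delta e_1+h$, where $r=-xc_0$ and $h=\tilde\xi$. By \eqref{EL}, $a$ lies in the kernel of $V$. We have $V(e_1)=n^2-b_0-2\ep B_0$ and $V(e_1,e_k)=-\chi_kb_{k-1}-2\ep B_{k-1}$ for $k\ne1$. Also $b\le1+.242\tau$ and $\av{B|h|^2}\le B_0\|h\|_1^2$. It follows that
\begin{equation}\label{V}
V(c)\ge\tau^2\big(-.379\Delta^2-.21|\Delta|\,\|h\|_*+.827\|h\|_*^2\big).
\end{equation}
Next, $p_1\le1.75$ because $I_o\le2.201/n^2$. Moreover
\[
p_2^2=r^2-\frac{2rx}F\sum\xi_kY_k+v^2,\qquad v^2:=\frac{x^2}F\av{B|\xi|^2}\le(1.189x\|\xi\|_1)^2,
\]
and $\frac xF|\sum h_kY_k|\le.139\|h\|_*$.

Suppose $\Delta\ge0$. By \eqref{cone}, $v/r\le1.189(1.875-.928x)$. This implies $\sqrt{r^2+v^2}-r\le.282\|\xi\|_1$. Since $Y_1>0$, we get $p_2\le r+.282\Delta+.367\|h\|_*$. By Cauchy--Schwarz,
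\[
p_1\ge\sum\chi_kc_kZ_k/\av{|z|^{-1}}\ge r+.997\Delta-.03\|h\|_* .
\]
So the sum in \eqref{cal} is at least $1.14\tau^2(.715\Delta-.397\|h\|_*)_+^2$.

Suppose $\Delta\le0$. Cauchy--Schwarz gives $p_2\ge r-.139\|h\|_*$. Since $c^\chi=c_1z+(h+|\Delta|\tilde a)^\chi$, we have $p_1\le r-.934|\Delta|+.582\|h\|_*$. The bound on $\mathcal K(c)$ gives $r\le1.387u^{-1/4}$, so $p_2\le r+v\le2.37u^{-1/4}$. So the sum in \eqref{cal} is at least $1.05\tau^2(.934|\Delta|-.721\|h\|_*)_+^2$.

In both cases, adding \eqref{V} gives a positive quantity unless $\xi=0$. Where the positive part vanishes, \eqref{V} is already positive; elsewhere the total is a positive definite binary form. Thus $c=ra$, and \eqref{cal} forces $r=1$.
\end{proof}

\section{Linear stability}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}(3), given Theorem \ref{ind}]
Let $\mathcal M$ be the planar block, taken in the direction of increasing $\psi$. The kernel of $H_\kappa$ is isomorphic to $\ker(\mathcal M-e^{i\pi\kappa/(2\Omega)})$. The forms $H_\kappa$ are compact perturbations of coercive forms and depend continuously on $\kappa$. So their index is finite, and it changes across any $\kappa$ by at most the nullity there.

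By (a)--(d), the nullities on $(0,2\Omega)$ add up to at least $2+1+1$. Together with complex conjugates, this gives eight independent eigenvectors of $\mathcal M$ with non-real eigenvalues of modulus one. Time translation and rotation give an isotropic plane of fixed vectors. The generalized eigenspace of $1$ is symplectic, so it has dimension at least four. This accounts for all twelve dimensions.

In the same way, (e) gives $1+2$ eigenvectors of the vertical block on an open half circle. With their conjugates they form a basis. (In the coordinates $X$ this block appears with the opposite sign, which does not affect stability.)
\end{proof}

We turn to Theorem \ref{ind}. Since $|C|=B$ pointwise, with $\Gamma=\sum C_{k+l}P_kP_l'$ we have
\begin{equation}\label{out}
\text{outer part of }H_\kappa\ \ge\ 2\ep|\Gamma|+6\ep\Gamma\ \ge\ 4\ep\min(\Gamma,0).
\end{equation}
The \emph{circular part} of the inner form is its value at $b=1$, $g=e_2$. It couples $P_k$ only with $P'_{2-k}$, and its eigenvalues on the odd modes are $-1$ and $2$. The rest of the inner form has $\ell^2$ norm at most $.484\tau$.

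\begin{proof}[Proof of (a)]
For real $s_0,s_1$ let $s=s_0e_0+s_1e_1$ and $\sigma_k=2(ns_1k+mxs_0(1-k))a_k$. The pair $(\sigma,-\sigma)$ is a combination of time translation and rotation, so it lies in the kernel of $H_0$. Hence
\[
H_\kappa(\sigma-\kappa s,-\sigma-\kappa s)=2\kappa^2\Big[\tfrac12H_0(s,s)+\sum\nu_k(\sigma_k^2-4f_k\sigma_ks_k)\Big]+O(\kappa^4).
\]
The modes $k\ne0,1$ contribute at most $.034s_1^2+.082\ep s_0^2$ to the bracket. The rest of it is
\[
-\big(3n^2-\tfrac12b_0-\tfrac32g_2-\ep B_0-3\ep C_2\big)s_1^2-\ep(6Y_0-B_0-3C_0)s_0^2+2\ep(B_1+3C_1)s_0s_1 .
\]
So the bracket is at most $-.47s_1^2-.96\ep s_0^2+3.48\ep|s_0s_1|$, which is negative definite.
\end{proof}

\begin{proof}[Proof of (b)]
Now $P_k$ has frequency $f_{k+1}$ and $P'_k$ has frequency $f_{k-1}$. Call $P_{-1},P_1',P_1,P_3'$ the low modes.

On the low modes, Lemma \ref{co} bounds the non-circular inner part below by
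\[
-.07\tau(P_{-1}^2+P_1'^2)-.452\tau(P_1^2+P_3'^2);
\]
for the mixed terms we used $|pq|\le p^2/8+2q^2$. Its coupling with the other odd modes costs at most $.03\tau$ on each low mode and $8\tau$ on each other odd mode. Also
\[
(\tfrac12-.1\tau)(f_2^2+\tfrac12-.482\tau-.7\tau)\ge\tfrac94 .
\]
So the kinetic and inner parts together are at least $\tau^2\sum(d_kP_k^2+d_k'P_k'^2)$, where
\[
d_{-1}=d_1'=.3756,\quad d_1=d_3'=.7,\quad d_0=.447,\quad d_0'=2.44,\quad d_{-3}=d'_{-1}=5 .
\]
Every other mode, of frequency $f_j$, has weight $\varphi_j^2-9.49$ if it is odd and $\varphi_j^2/2$ if it is even. We find $\sum1/d_k<6.9$ and $\sum1/d_k'<5.1$.

The pairs $(k,l)\in\{0,1\}\times\{1,3\}$ and $(-1,3)$ have $|C_{k+l}|\le.32$. They contribute more than $18.7$ to $\sum1/(d_kd_l')$. Hence
\[
\frac{4\ep^2}{\tau^4}\sum_{k,l}\frac{C_{k+l}^2}{d_kd_l'}\le.0353\big(1.182^2\cdot16.5+.32^2\cdot18.7\big)<1 .
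\]
By \eqref{out} and Cauchy--Schwarz, $H_\Omega$ is positive definite.
\end{proof}

For $\kappa=2\Omega-\lambda$ we rename $P_{k-2}$ as $P_k$ and $P'_{k+2}$ as $P'_k$. The indices are now the $k\not\equiv0\bmod4$, and the frequencies are $f_k-\lambda$ and $f_k+\lambda$. In $M$ and $N$ the sign of $g$ is reversed and $\chi_k$ becomes $\varsigma_k\chi_k$, where $\varsigma_k=\pm1$ for $k\equiv\pm1\bmod4$. The outer part keeps its form.

\begin{proof}[Proof of (c)]
Take $\lambda=3n/5$ and
\[
P=e_1-\tfrac15v,\qquad P'=\tfrac12e_1-v,\qquad v=v_1e_{-1}+v_2e_{-2},\qquad(v_1,v_2)=(.088,.056)\tau^2 .
\]
By \eqref{mn} and Lemma \ref{co}, the terms of $H_\kappa$ quadratic in $v$ are at most
\[
3.91v_1^2+5.95v_2^2+.272v_1v_2\le.0503\tau^4 .
\]
The other terms are exactly
\begin{multline*}
(.8Z_1+.625b_0-1.5g_2)+\ep(1.25B_0+3C_2-1.6Y_1/x)+v_1(.7b_2-3.3g_0)\\
-\ep v_1(6.6C_0+1.4B_2)-\ep v_2(6.6C_{-1}+1.4B_3).
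\end{multline*}
The first bracket is at most $-.075+.00583\tau^2$. In the remaining terms insert Lemma \ref{co} for $b_2,g_0$, and the expansions \eqref{tay}, \eqref{C2}. Keep $\beta$ as a variable and give all errors their worst values. The resulting bound has $\beta$-derivative at least $\ep(1.8-2.9u+1.8u^3)>0$. So we may put $\beta=.058\tau$.

Then \eqref{two}, \eqref{C2} and \eqref{low} give
\begin{gather*}
B_0\le1+.397u,\qquad C_2\le.08u,\qquad .7b_2-3.3g_0\le.0456\tau,\\
B_2\ge.347u^{3/2},\qquad B_3\ge\sqrt u(.1968\tau^2-.0495\tau).
\end{gather*}
We also use the lower bounds of Lemma \ref{co} for $Y_1,C_0,C_{-1}$. The last two terms are then at most $-\tau^4(.0545+.0495u)$, and
\[
H_\kappa(P,P')\le-.075+\tau^2(.1273-.0719u^{1/4}+.0692u)-.0537u\tau^4 .
\]
The right side increases on $(0,1]$ and is less than $-.004$ at $u=1$.
\end{proof}

\begin{proof}[Proof of (d)]
Here $\lambda=0$, and the form splits into $Q_\pm(h)=\frac12H_{2\Omega}(h,\pm h)$. Use the circular part, the inequality $\frac12h_{-1}^2+\frac12h_3^2-3|h_{-1}h_3|\ge-4h_3^2$, and \eqref{fr}. When $h_1=0$, the kinetic and inner parts of $Q_\pm$ are then at least $\tau\sum d_kh_k^2$, with the following new weights. The row $\bar r_k$ is used below.
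\[
\begin{array}{c|cccccc}
k&-3&-2&-1&2&3&|k|\ge5\\\hline
d_k&27.6&7.258&4.39&3.2&12.44&w_k-1.484\chi_k^2\\
\bar r_k&4.65&3.6&.61&1.03&.85&.7
\end{array}
\]
We have $\sum_{|k|\ge5}1/d_k<.195$ and $\sum_{k\ne1}1/d_k<1$.

For $Q_-$ the same bound holds for all $h$, with $d_1=2.4$. Its outer part is at least $-.223\tau\|h\|_1^2$ by \eqref{out}. Hence $Q_-$ is positive definite.

For $Q_+$, the bound $|C_j-.561|\le.621$ gives $\Gamma\ge-.621\|h\|_1^2$. So
\begin{equation}\label{comp}
Q_+(h)\ge\tau\Big(\sum d_kh_k^2-.117\|h\|_1^2\Big)>0\qquad(h_1=0,\ h\ne0).
\end{equation}

The remaining direction advances one binary and retards the other. Let $\sigma_k=\varsigma_kka_k$ for odd $k$, and $\sigma_k=0$ otherwise. Thus $\sigma=e_1-\beta e_{-1}+3\gamma e_3+3\delta e_{-3}+\cdots$. Put $r_k=Q_+(\sigma,e_k)/\ep$. The pair $(ka_k,-ka_k)$ lies in the kernel of $H_0$, and this identity eliminates all kinetic and inner terms from $r_k$. We obtain
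\begin{align*}
r_k&=\sum_l(B_{k-l}+3C_{k+l})\sigma_l&&(k\text{ even}),\\
r_k&=6\sum_{l\equiv k}C_{k+l}\sigma_l+2\sum_{l\equiv k+2}B_{k-l}\sigma_l-\varsigma_k\sum_{l\equiv0}(B_{k-l}-3C_{k+l})la_l&&(k\text{ odd}),
\end{align*}
with congruences mod $4$.

For $k=-3,-2,-1,2,3$ the leading terms of $r_k$ are
\[
6C_{-2},\qquad B_3+3C_{-1},\qquad 2B_2-6\beta C_{-2},\qquad B_1+3C_3,\qquad 2B_2 .
\]
The other terms with the factor $\beta$ are negative. Estimated term by term, the rest is at most $\sqrt u$ times $.03$, $.036$, $.031$, $.059$, $.06$, respectively. For $|k|\ge5$ the largest bounds are $|r_{-7}|\le.69\sqrt u$ and $|r_{-6}|\le.66\sqrt u$. Altogether $|r_k|\le\bar r_k\sqrt u$.

We compute $\sum\bar r_k^2/d_k<3.14$ and $\sum\bar r_k/d_k<1.331$. Inverting the rank-one perturbation in \eqref{comp} gives, for $h_1=0$,
\begin{equation}\label{schur}
2Q_+(\sigma,h)+Q_+(h)\ge-\frac{\ep^2u}\tau\Big(3.14+\frac{.117\cdot1.331^2}{1-.117}\Big)\ge-.318\,\ep u\tau .
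\end{equation}

It remains to bound $Q_+(\sigma)/\ep=\sum\sigma_kr_k$ from below. Use the same kernel identity at even indices. It shows that the terms with $l\equiv0$ add up to
\[
\ep^{-1}\sum_{l\equiv0}\nu_lf_l^2(la_l)^2+\sum_{l,l'\equiv0}(B_{l-l'}-3C_{l+l'})\,la_l\,l'a_{l'} .
\]
This is nonnegative, because $\nu_lf_l^2\ge8>2\ep\sup B$ for $l\ne0$. We keep five of the other terms and estimate the rest term by term:
\[
Q_+(\sigma)/\ep\ge6C_2-4\beta B_2+6\beta^2C_{-2}+12\gamma B_2+36\delta C_{-2}-.009u\tau .
\]
Now insert \eqref{C2}, Lemma \ref{co} and \eqref{low}, and divide by $u$.
\begin{itemize}
\item The term $6C_2^0$ gives at least $.369+.1665\tau^2$.
\item The terms in $\beta$ decrease in $\beta$, and $6D_{-1}\le u(1.23+1.042u)$ by convexity. They give at least $-.1623\tau-.0465\tau^2+.0254\tau^3$.
\item The terms in $\gamma$ give at least $.0059\tau^2$.
\item The coefficient of $\delta$ lies in $[14.3,28.2]$. As $\tau^{7/2}\ge1-\frac72(1-\tau)$, these terms give at least $.0245-.243(1-\tau)$.
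\item The errors give at least $-.0576\tau$.
\end{itemize}
Therefore
\[
Q_+(\sigma)\ge\ep u(.15+.023\tau+.125\tau^2+.025\tau^3)\ge.322\,\ep u\tau .
\]
With \eqref{comp} and \eqref{schur}, this shows that $Q_+$ is positive definite.
\end{proof}

\begin{proof}[Proof of (e)]
Consider $V_{2\Omega}$, or $V_0$ on the hyperplane $h_0=0$. Each mode has frequency $j\Omega$ with $j\ne0$. Use $b\le1+.242\tau$ and \eqref{fr}. The kinetic and inner parts then give this mode the weight $\tau^2$ times $1.27$ if $|j|=1$, $j^2-1.25$ for other odd $j$, and $j^2/2$ for even $j$. The reciprocals of these numbers sum to less than $3.4$. The outer part is at least $-.266\tau^2\|h\|_1^2$. So both forms are positive definite.

The form $V_{-m}$ has $a$ in its kernel, and $V_{-m}(e_1)=n^2-b_0-2\ep B_0<0$. At $\kappa=-m$ we have $\partial_\kappa V_\kappa(a)=2\sum\nu_kf_ka_k^2<0$, because $m/(2x^2)>1.8$. Hence $V_\kappa$ is negative definite on the span of $a$ and $e_1$ for $\kappa$ slightly larger than $-m$. By complex conjugation the index is even in $\kappa$.
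\end{proof}

\section{Rational rotation angles}\label{s5}

\begin{proof}[Proof of Theorem \ref{main2}]
Iterating Theorem \ref{main}(2) gives $q_j(t+2QT)=q_{j+Q}(t)$. For odd $Q$ the shift $j\mapsto j+Q$ is a $4$-cycle. So $q$ is a simple choreography of period $8QT$, and it is stable by Theorem \ref{main}(3).

The angles $P\pi/(2P+1)$, $P\ge2$, lie in $[2\pi/5,\pi/2)$ and tend to $\pi/2$. Along them $u\to0$ by \eqref{mn}. Hence the ratio of the smallest to the largest mutual distance tends to zero, and infinitely many of these choreographies are pairwise non-similar.
\end{proof}

For even $Q$, with $P/Q$ in lowest terms, one obtains the double choreographies and non-choreographic solutions classified in \cite{OX}. Those in our range are also stable by Theorem \ref{main}.

\appendix
\section{Fourier coefficients: proof of Lemma \ref{co}}

\emph{Outer coefficients.} Let $y^0=1-xe_1$ and $G^{pq}=(y^0)^{-p/2}(\bar y^0)^{-q/2}$. Then $G^{pq}_{-j}=G^{qp}_j$, and
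\[
G^{pq}_j=\sum_{i\ge0}\frac{(p/2)_{i+j}\,(q/2)_i}{(i+j)!\,i!}\,x^{2i+j}\qquad(j\ge0).
\]
The values of $Y,B,C$ at $y=y^0$ are $Y^0=G^{13}$, $B^0=G^{33}$, $C^0=G^{15}$. Table 1 lists the rounded sums of these positive series at $u=1$. They can be cross-checked by $G^{pq}_j=G^{p+2,q}_j-xG^{p+2,q}_{j-1}$. Beyond the table they decrease geometrically in $|j|$.

\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|cccccccccccc}
$j$&$-6$&$-5$&$-4$&$-3$&$-2$&$-1$&0&1&2&3&4&5\\\hline
$G^{13}$&.0142&.0325&.0731&.1608&.3417&.6803&1.1455&.2475&.0768&.0262&.0094&.0034\\
$G^{33}$&.0173&.0395&.0891&.1969&.4214&.8510&1.4901&.8510&.4214&.1969&.0891&.0395\\
$G^{15}$&.0722&.1432&.2733&.4945&.8239&1.1907&1.2604&.2837&.0893&.0307&.0110&.0040\\
$G^{35}$&.0900&.1797&.3461&.6346&1.0809&1.6284&1.9199&1.0611&.5190&.2408&.1085&.0480\\
$G^{17}$&.2492&.4369&.7252&1.1159&1.5344&1.7545&1.3923&.3257&.1038&.0359&.0129&.0048
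\end{tabular}\\[3pt] Table 1
\end{center}

At $u=1$ the means of $|y^0|^{-4}$ and $|y^0|^{-5}$ are $1.9922$ and $2.8105$.

Let $K=y^{-p/2}\bar y^{-q/2}$ be one of $Y,B,C$, and put $l=(p+q)/2$. Since $y=y^0-x\tilde a$, Taylor's formula gives
\begin{equation}\label{tay}
K_j=K_j^0+\sum_{k\ne0,1}a_kD_k+\rho u^{5/2},\qquad D_k=\frac x2\big(pG^{p+2,q}_{j-k}+qG^{p,q+2}_{j+k}\big)\ge0 .
\end{equation}
The remainder is bounded pointwise by $|y^0|^{-l}((1-s)^{-l}-1-ls)$, where $s=.072\tau x/|y^0|<.0491$. Its part quadratic in $(\beta,\gamma)$ has nonnegative Fourier coefficients. For a lower bound we may therefore remove $\binom{l+1}2(.065\tau x)^2|y^0|^{-l-2}$ from this majorant. Taking means gives $-\rho_-\le\rho\le\rho_+$, where
\[
(\rho_-,\rho_+)=(.0013,.0055)\ \text{ for }Y,\qquad(\rho_-,\rho_+)=(.004,.0157)\ \text{ for }B,C .
\]
Since $D_k\le lx\av{|y^0|^{-l-1}}$ and $\beta,\gamma\ge0$, we have for every $j$
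\begin{equation}\label{gen}
K_j^0-\beta D_{-1}-\eta_-u^{5/4}\le K_j\le K_j^0+\eta_+u^{5/4}.
\end{equation}
Here $(\eta_-,\eta_+)=(.0182,.014)$ for $Y$, and $(.038,.0327)$ for $B,C$.

Table 2 gives finer data for eleven quantities $K_*$. In each row, $K_*^0/u^\iota$ is a power series in $u$ with nonnegative coefficients, equal to $k_0$ at $0$ and $k_1$ at $1$. The columns $D_{-1},D_3$ are values at $u=1$. The column $L$ bounds the value at $u=1$ of
\[
.003D_{-3}+.0017D_{-4}+.0007D_4+.084\max_{|k|\ge5}D_k/w_k ,
\]
except that the term $D_{-3}$ is omitted in the last row.

\begin{center}\small
\begin{tabular}{c|ccccccc}
$K_*$&$\iota$&$k_0$&$k_1$&$D_{-1}$&$\mu$&$D_3$&$L$\\\hline
$Y_0-1$&1&.12300&.14551&.89560&.23&.0585&.0015\\
$Y_1$&1/2&.20248&.24751&.85096&.38&.0920&.0024\\
$Y_{-1}$&1/2&.60745&.68028&.80221&.89&.0723&.0011\\
$B_0-1$&1&.36900&.49012&1.97840&.53&.2926&.0034\\
$B_1$&1/2&.60745&.85096&1.82282&.98&.3812&.0039\\
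$B_2$&1&.30750&.42145&1.03010&.92&.6737&.0053\\
$B_3$&1/2&0&.19690&.52550&1.92&1.1789&.0067\\
$C_{-2}$&1&.71750&.82391&1.45947&1.03&.3661&.0029\\
$C_{-1}$&1/2&1.01242&1.19070&1.94224&1.10&.1752&.0038\\
$C_0-1$&1&.20500&.26038&1.99119&.29&.1649&.0054\\
$C_2$&1&.06150&.08926&.37850&.66&.3346&.0041
\end{tabular}\\[3pt] Table 2
\end{center}

By Jensen's inequality, a power series $S$ with nonnegative coefficients satisfies $S(u)\ge S(1)u^\mu$ whenever $\mu\ge S'(1)/S(1)$. The column $\mu$ is such an exponent for $D_{-1}/u^\iota$. The exponent $3/2$ works for $K_*^0/u^\iota-k_0$ in every row, and $1/8$ works for $Y^0_{-3}/u^{3/2}$. So in the first ten rows, with the tabulated constants,
\begin{equation}\label{two}
\begin{aligned}
K_*/u^\iota&\ge k_0+(k_1-k_0)\tau^2-(.058D_{-1}+.007D_3+L+\rho_-)\tau,\\
K_*/u^\iota&\le k_0+(k_1-k_0)u-\beta D_{-1}u^\mu+(L+\rho_+)\tau .
\end{aligned}
\end{equation}
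Use $\beta\ge.05\tau^2$ and take extrema over $u$. This gives the bounds of Lemma \ref{co} on these ten quantities. The bounds on $Y_3$ and on general $C_j$ follow from \eqref{gen}, with $Y_3^0\ge\frac5{16}x^3$ and, for $C$, $\beta D_{-1}\le C_j^0+.019$.

For $C_2$ we keep $\delta$ and the $\beta^2$ term explicit:
\begin{equation}\label{C2}
C_2=C_2^0-\beta D_{-1}-\gamma D_3-\delta D_{-3}+\beta^2S+\rho'u\tau,\qquad-.0081\le\rho'\le.0105 .
\end{equation}
Here $1.785u^{1.27}\le D_{-3}\le1.787u$. The coefficient $S=\frac{x^2}8(3G^{55}_4+10G^{37}_2+35G^{19}_0)$ satisfies $1.26u^{1.7}\le S\le1.27u$; its three series equal $.437$, $.638$, $1.544$ at $u=1$.

For the tail of $Y$, the sums of $Y_j^0$, $D_{-1}$, $D_3$ over $|j|\ge5$ are at most $.0631$, $.134$, $1.3$ at $u=1$. The norm $\|\cdot\|_1$ is submultiplicative, so all other terms of \eqref{tay} have total norm at most
\[
(1-x-.072\tau x)^{-2}-(1-x)^{-2}-.13\tau x(1-x)^{-3}\le.0487\sqrt u .
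\]
Hence $\sum_{|j|\ge5}|Y_j|\le.129\sqrt u$.

\emph{Inner coefficients.} Write $z=e_1(1+\zeta)$ with $\zeta=-\beta e_{-2}+\gamma e_2+\zeta'$. Here $\zeta'$ has no modes $0,\pm2$, and $\|\zeta'\|_1\le.0046\tau$. Expand $(1+\zeta)^{-p/2}(1+\bar\zeta)^{-q/2}$. Its terms of degree $i$ have total norm at most $\binom{l+i-1}i(.0696\tau)^i$. This gives the three norm bounds and the bound $.042\tau$.

The terms quadratic in $(\beta,\gamma)$ lie in the modes $0,\pm4$. Removing them leaves a nonlinear part of norm at most $.0034\tau^2$ for $l=2$, and $.0075\tau^2$ for $l=3$. Their contribution to $R_{-3}$ is $\frac38\beta^2-\frac34\beta\gamma+\frac{15}8\gamma^2$, which lies in $[0,.0014\tau^2]$.

Finally, the terms cubic in $(\beta,\gamma)$, and the products of $\beta$ or $\gamma$ with $\zeta'$ or $\bar\zeta'$, have mean zero. Removing these too leaves errors $.0005\tau^2$ and $.0012\tau^2$ in the means $Z_1$ and $b_0,g_2$. \qed

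\end{document}
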